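\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cl}{\mathcal{C}\ell}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}

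\title[Poincar\'e duality for dual tori]{Poincar\'e Duality for Dual Tori from the Commutation Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Niblo, Plymen and Wright that a torus and its dual are Poincar\'e dual in equivariant $KK$-theory, and that the duality descends to crossed products. Both duality equations come from one index formula, valid for any Fredholm operator which almost commutes with a representation of the canonical commutation relations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let a finite group $W$ act by isometries on a flat torus $T$, fixing a point, and write $T^\vee$ for the dual torus. Niblo, Plymen and Wright \cite{NPW} proved that the Poincar\'e line bundle and a harmonic oscillator on the universal cover $\ft$ of $T$ form a $W$-equivariant Poincar\'e duality between $C(T)$ and $C(T^\vee)$, and that this duality passes to crossed products. Here we give a simpler proof, for the same two classes and in the same generality.

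A Poincar\'e duality consists of two equations, and in \cite{NPW} each has its own proof. The first goes through an auxiliary model of the line bundle and a chain of Hilbert module isomorphisms. The second needs another oscillator on $\ft^*$ with another space of spinors, the Fourier transform, an equivariant intertwiner of the spinor spaces, an automorphism of the torus, and finally an argument with fourfold tensor products.

All of these constructions can be dropped if one remembers less about the oscillator. The translations of $L^2(\ft)$ and the multiplications by characters of $\ft$ are two unitary groups. They satisfy the canonical commutation relations, and they commute modulo compact operators with the bounded transform of the oscillator. We show that for \emph{any} Fredholm operator with this property, the product of its class with the Poincar\'e bundle is its index times the identity. One of the two groups trivialises the module underlying the product, by a single formula, and the other contracts the representation. The hypotheses are symmetric in the two groups. So the second equation is the first with the names exchanged, on the same Hilbert space and for the same operator.

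The other approaches known to us start from deeper theorems. It is noted in \cite{NPW} that the duality could be assembled from Kasparov's Poincar\'e duality and the Dirac and dual-Dirac elements \cite{K}. Gomi, Kubota and Thiang \cite{GKT} use the Dirac element to prove a twisted T-duality isomorphism, and Nishikawa and Proietti \cite{NP} use the $\gamma$-element to obtain a non-equivariant duality for crystallographic and other groups. For trivial $W$, Emerson and Hudson \cite{EH} treat the Fourier--Mukai transform within the theory of topological correspondences. Butler, Emerson and Schulz \cite{BES} build cycles for rotation algebras from the commutation relations, and derive a duality from that of Connes. We assume no earlier duality theorem. Beyond the basic properties of $KK$-theory, the proof uses the Hermite basis, and the Morita equivalences and Green--Julg isomorphisms which occur in the statement.

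Several ideas are borrowed. Trivialising by translations and then shrinking linearly are the two moves of \cite[\S3.3]{NPW}, and such shrinking is familiar from the Dirac--dual-Dirac method \cite{HK}. The spectral analysis of the oscillator is standard \cite{HKT}, and Lemma \ref{perturbation} uses the integral of Baaj and Julg \cite{BJ}. The symmetry of the Poincar\'e bundle already plays a part in Mukai's inversion theorem \cite{Mu}. The descent is the adjunction argument of \cite[\S4.1]{NPW}, credited there to the referee, with the explicit cycles left out. Our contribution is the self-dual formulation in Theorem \ref{index} and the single computation which proves both of its halves.

\section{Statement of Results}\label{results}

Taking the fixed point as origin, write $T=\ft/\Gamma$, so that $W$ acts orthogonally on $\ft$ and preserves the lattice $\Gamma$. Then $T^\vee=\ft^*/\Gamma^\vee$, where $\Gamma^\vee$ is the dual lattice. We use the letters $x\in\ft$, $\eta\in\ft^*$, $\gamma\in\Gamma$, $\chi\in\Gamma^\vee$, and put
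\[
\omega(x,\eta)=e^{2\pi i\langle\eta,x\rangle}.
\]
The characters $\omega(\cdot,\chi)$ and $\omega(\gamma,\cdot)$ give equivariant identifications $C(T)=C^*(\Gamma^\vee)$ and $C(T^\vee)=C^*(\Gamma)$.

Let $\cP\in KK_W(\C,C(T)\otimes C(T^\vee))$ be the class of the Poincar\'e line bundle. Let $\cQ\in KK_W(C(T^\vee)\otimes C(T),\C)$ be the class of the unbounded cycle $(L^2(\ft)\otimes\cS,\rho,Q_0)$ of \cite{NPW}. Here $\cS$ is a space of spinors,
\[
Q_0=\sum_j\Bigl(\frac{\partial}{\partial y^j}\otimes\eps^j-2\pi i\,y^j\otimes\e_j\Bigr),
\]
and $\rho$ lets $C^*(\Gamma)$ act by translation and $C(T)$ by multiplication. Both classes are constructed in Section \ref{equivariant}. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.1]{NPW}}]\label{PD}
The pair $(\cP,\cQ)$ is a $W$-equivariant Poincar\'e duality between $C(T)$ and $C(T^\vee)$. It descends to a non-equivariant Poincar\'e duality between $C_0(\ft)\rtimes(\Gamma\rtimes W)$ and $C_0(\ft^*)\rtimes(\Gamma^\vee\rtimes W)$, and the two dualities give the rows of a commutative square
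\[
\begin{CD}
KK_W^*(C(T),\C) @>\cong>> KK_W^*(\C,C(T^\vee))\\
@V\cong VV @VV\cong V\\
KK^*(C_0(\ft)\rtimes(\Gamma\rtimes W),\C) @>\cong>> KK^*(\C,C_0(\ft^*)\rtimes(\Gamma^\vee\rtimes W)).
\end{CD}
\]
The left column is the Morita equivalence $C(T)\sim C_0(\ft)\rtimes\Gamma$ followed by the dual Green--Julg isomorphism. The right column is the Morita equivalence $C(T^\vee)\sim C_0(\ft^*)\rtimes\Gamma^\vee$ followed by the Green--Julg isomorphism.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{NPW}}]\label{PD2}
Theorem \ref{PD} remains true when the two crossed products are replaced by $C^*(\Gamma^\vee\rtimes W)$ and $C^*(\Gamma\rtimes W)$ respectively, and the Morita equivalences by the identifications $C(T)=C^*(\Gamma^\vee)$ and $C(T^\vee)=C^*(\Gamma)$.
\end{theorem}

We deduce these from a statement in which no differential operator appears.

\begin{definition}\label{cycle}
Let $H$ be a separable graded Hilbert space with an even unitary action of $W$. A \emph{phase space cycle} on $H$ consists of strongly continuous even unitary representations $u$ of $\ft$ and $v$ of $\ft^*$, and a bounded, odd, self-adjoint, $W$-invariant operator $F$ with $F^2-1$ compact, such that
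\begin{enumerate}
\item[(a)] $u_x^*v_\eta u_x=\omega(x,\eta)v_\eta$;
\item[(b)] $wu_xw^{-1}=u_{wx}$ and $wv_\eta w^{-1}=v_{w\eta}$ for $w\in W$;
\item[(c)] $x\mapsto[F,u_x]$ and $\eta\mapsto[F,v_\eta]$ are norm-continuous maps into the compact operators $\cK(H)$.
\end{enumerate}
\end{definition}

By (a) the operators $u_\gamma$ and $v_\chi$ commute, so
\begin{equation}\label{rho}
\rho(\omega(\gamma,\cdot))=u_\gamma,\qquad \rho(\omega(\cdot,\chi))=v_\chi
\end{equation}
defines a representation of $C(T^\vee)\otimes C(T)$. By (b) and (c), $(H,\rho,F)$ is an equivariant Kasparov cycle; call its class $\cQ_F$. Forgetting $\rho$ leaves the equivariant index $\Ind F=[H,F]\in KK_W(\C,\C)=R(W)$.

\begin{theorem}\label{index}
Every phase space cycle satisfies
\[
\cP\otimes_{C(T^\vee)}\cQ_F=(\Ind F)\,1_{C(T)},\qquad
\cP\otimes_{C(T)}\cQ_F=(\Ind F)\,1_{C(T^\vee)}.
\]
\end{theorem}

We shall see that $\cQ$ is the class of a phase space cycle of index $1$.

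\section{Background}

Coefficient algebras are separable, nuclear and trivially graded. We write $\otimes$ for the external product, and $xy\in KK_W(A,C)$ for the Kasparov product of $x\in KK_W(A,B)$ and $y\in KK_W(B,C)$.

\subsection{Poincar\'e duality}\label{duality}
A \emph{Poincar\'e duality} between $A$ and $B$ is a pair $\fb\in KK_W(\C,A\otimes B)$, $\fa\in KK_W(B\otimes A,\C)$ for which
\[
\fb\otimes_B\fa:=(\fb\otimes1_A)(1_A\otimes\fa)=1_A,\qquad
\fb\otimes_A\fa:=(1_B\otimes\fb)(\fa\otimes1_B)=1_B.
\]
These equations show that, for all $D$ and $E$, the map
\begin{equation}\label{PDmap}
KK_W(D\otimes A,E)\to KK_W(D,E\otimes B),\qquad x\mapsto(1_D\otimes\fb)(x\otimes1_B)
\end{equation}
has inverse $y\mapsto(y\otimes1_A)(1_E\otimes\fa)$. Taking $D=\C$, and $E=\C$ or $C_0(\R)$, gives the isomorphism $KK_W^*(A,\C)\to KK_W^*(\C,B)$ induced by the duality.

If $\fm\in KK_W(A,A')$ and $\fn\in KK_W(B,B')$ are invertible, then substitution shows that $\fb(\fm\otimes\fn)$ and $(\fn^{-1}\otimes\fm^{-1})\fa$ form a duality between $A'$ and $B'$, and that $\fm$ and $\fn$ intertwine the two induced isomorphisms.

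\subsection{Connections and families}\label{families}
We use the following case of the definition of the Kasparov product \cite[\S2]{K}. Let $(E_1,\phi_1,0)$ and $(E_2,\phi_2,F_2)$ be composable equivariant cycles, with $E_1$ trivially graded. For $\xi\in E_1$ let $R_\xi\colon E_2\to E_1\otimes_{\phi_2}E_2$ be the map $h\mapsto\xi\otimes h$. An equivariant cycle $(E_1\otimes_{\phi_2}E_2,\phi_1\otimes1,G)$ represents the product if $G$ is an \emph{$F_2$-connection}. This means that $GR_\xi-R_\xi F_2$ and $R_\xi^*G-F_2R_\xi^*$ are compact for all $\xi$ in a set with dense span.

Fix a bounded self-adjoint operator $F$ on $H$. Call a bounded, $*$-strongly continuous family $(S_p)_{p\in X}$ of even operators \emph{admissible} if $p\mapsto[F,S_p]$ is a norm-continuous map into $\cK(H)$. Multiplying a norm-continuous family of compact operators by a bounded $*$-strongly continuous family, on either side, gives a norm-continuous family. Hence the admissible families over $X$ form a $C^*$-algebra. For compact $X$ they act on the Hilbert $C(X)$-module $C(X,H)$ and commute with the constant operator $F$ modulo compact operators, because $\cK(C(X,H))=C(X,\cK(H))$.

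\subsection{The Green--Julg isomorphisms}
Write $\wt A=A\rtimes W$, and let $j$ be Kasparov's descent functor. Let $\alpha\colon\C\to\C[W]$ send $1$ to $|W|^{-1}\sum w$, and let $\beta\colon\C[W]\to\C$ be the trivial representation. The Green--Julg theorem and its dual (see \cite{M}) state that, when $W$ acts trivially on $D$, the maps
\begin{equation}\label{GJ}
\begin{aligned}
KK_W(D,A)&\to KK(D,\wt A),& y&\mapsto(1_D\otimes\alpha)\,j(y),\\
KK_W(A,D)&\to KK(\wt A,D),& x&\mapsto j(x)\,(1_D\otimes\beta)
\end{aligned}
\end{equation}
are isomorphisms. For such $D$ we have $(D\otimes A)\rtimes W=D\otimes\wt A$. For a non-equivariant class $z$, given the trivial action, we have $j(z\otimes x)=z\otimes j(x)$. This is visible on cycles when either factor is an identity, and follows in general by functoriality.

\section{Equivariant Poincar\'e Duality between $C(T)$ and $C(T^\vee)$}\label{equivariant}

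\subsection{The Poincar\'e line bundle}
The module $\cE$ of sections of this bundle consists of the continuous functions $\sigma$ on $\ft\times\ft^*$ with
\begin{equation}\label{section}
\sigma(x+\gamma,\eta+\chi)=\omega(\gamma,\eta)\,\sigma(x,\eta).
\end{equation}
It has inner product $\ol\sigma\tau\in C(T\times T^\vee)$ and action $(w\sigma)(x,\eta)=\sigma(w^{-1}x,w^{-1}\eta)$. By definition $\cP=[\cE,1,0]$. Local trivialisations and a partition of unity provide $\sigma_1,\dots,\sigma_N\in\cE$ with $\sum|\sigma_k|^2=1$.

\subsection{The element $\cQ$}
Let $\e_1,\dots,\e_n$ be an orthonormal basis of $\ft$, with dual basis $\eps^j$ and coordinates $y^j$. These $2n$ vectors generate the complex Clifford algebra $\cl=\cl(\ft\times\ft^*)$, in which they anticommute, are skew-adjoint and have square $-1$. The spinor space of \cite{NPW} is $\cS=\cl P$, where $P=\prod_j\frac12(1-i\e_j\eps^j)$ and $\langle s,s'\rangle P=s^*s'$.

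This is an exterior algebra in disguise. On $\Lambda=\Lambda^*\ft^*\otimes\C$ let $c_j^*$ be exterior multiplication by $\eps^j$, with adjoint $c_j$. The usual graded $*$-isomorphism $\cl\cong\End\Lambda$ is
\[
\eps^j\mapsto c_j^*-c_j,\qquad \e_j\mapsto i(c_j^*+c_j).
\]
It is independent of the basis, hence $W$-equivariant, and it sends $P$ to $\prod_j(1-c_j^*c_j)$, the projection onto $\Lambda^0$. So $P$ is $W$-invariant, and $aP\mapsto a\cdot1$ is an equivariant unitary isomorphism of graded Clifford modules $\cS\to\Lambda$.

Thus $Q_0$ acts on the Schwartz forms in $H=L^2(\ft)\otimes\Lambda$. With $a_j=\partial/\partial y^j+2\pi y^j$ it reads
\[
Q_0=\sum_j(a_jc_j^*+a_j^*c_j)=d+d^*+2\pi(y\wedge{}+\iota_y),
\]
so it is odd, symmetric and $W$-invariant. Put
\[
(u_x\xi)(y)=\xi(y-x),\qquad(v_\eta\xi)(y)=\omega(y,\eta)\xi(y).
\]
These satisfy (a) and (b) of Definition \ref{cycle}, and \eqref{rho} is the representation used to define $\cQ$. The class of an unbounded cycle with operator $D$ is by definition that of the bounded transform $\phi(D)$, where $\phi(t)=t(1+t^2)^{-1/2}$.

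\begin{lemma}\label{perturbation}
Let $D$ be self-adjoint with compact resolvent, and let $C$ be bounded and self-adjoint. Then $\phi(D+C)-\phi(D)$ is compact, of norm at most $\|C\|$.
\end{lemma}

\begin{proof}
With $\mu=\sqrt{1+\lambda^2}$ we have $\phi(t)=\frac2\pi\int_0^\infty\re\,(t+i\mu)^{-1}\,d\lambda$, and this integral converges strongly when $t$ is a self-adjoint operator. By the resolvent identity,
\[
\phi(D+C)-\phi(D)=-\frac2\pi\int_0^\infty\re\bigl((D+C+i\mu)^{-1}C(D+i\mu)^{-1}\bigr)\,d\lambda.
\]
The integrand is compact, norm-continuous and bounded by $\|C\|/(1+\lambda^2)$.
\end{proof}

\begin{proposition}\label{oscillator}
The operator $Q_0$ is essentially self-adjoint with compact resolvent, and $(u,v,F)$ with $F=\phi(Q_0)$ is a phase space cycle of index $1$. Its class $\cQ_F$ is $\cQ$.
\end{proposition}

\begin{proof}
The relations $[a_j,a_k^*]=4\pi\delta_{jk}$ and $c_jc_k^*+c_k^*c_j=\delta_{jk}$, with the $a_j$ commuting and the $c_j$ anticommuting, give
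\[
Q_0^2=\sum_j(a_j^*a_j+4\pi c_j^*c_j).
\]
The Hermite forms $(a_1^*)^{m_1}\cdots(a_n^*)^{m_n}e^{-\pi|y|^2}\otimes\eps^I$ are an orthogonal basis of $H$, and they are eigenvectors of $Q_0^2$ with eigenvalues $4\pi(|m|+|I|)$. Each eigenspace is finite-dimensional and preserved by $Q_0$. Hence $Q_0$ is essentially self-adjoint with compact resolvent, and $F^2-1$ is compact. The kernel is spanned by $e^{-\pi|y|^2}\otimes1$, which is even and $W$-fixed, so $\Ind F=1$.

It remains to check (c). On Schwartz forms, and hence for the closures,
\[
u_xQ_0u_x^*=Q_0+2\pi i\sum_jx^j\e_j,\qquad v_\eta Q_0v_\eta^*=Q_0-2\pi i\sum_j\eta_j\eps^j.
\]
By Lemma \ref{perturbation}, $u_xFu_x^*-F$ is compact and Lipschitz in $x$. So $[F,u_x]=(F-u_xFu_x^*)u_x$ is compact and norm-continuous in $x$. The same reasoning applies to $v$.
\end{proof}

\subsection{The Kasparov product over $C(T^\vee)$}\label{first}
We prove the first formula of Theorem \ref{index}. Let $(u,v,F)$ be any phase space cycle on $H$, and put $A=C(T)$, $B=C(T^\vee)$.

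For $\chi\in\Gamma^\vee$ consider the family $(t,x)\mapsto\omega(x,\chi)v_{t\chi}$ over $[0,1]\times T$. These families are admissible by (c), and they form a unitary representation of $\Gamma^\vee$ which is $W$-equivariant by (b). They therefore define a homotopy of equivariant $(A,A)$-cycles
\[
Z_t=(C(T,H),\pi_t,F),\qquad \bigl(\pi_t(\omega(\cdot,\chi))h\bigr)(x)=\omega(x,\chi)v_{t\chi}h(x).
\]
Since $\pi_0$ is pointwise multiplication, $[Z_0]=1_A\otimes[H,F]=(\Ind F)\,1_A$. We show that $Z_1$ represents $(\cP\otimes1_A)(1_A\otimes\cQ_F)$.

For $\sigma\in\cE$, the map $x\mapsto\sigma(x,\cdot)\in B$ is bounded and norm-continuous. So by (c) the family
\[
\theta_\sigma(x)=u_x^*\,\rho(\sigma(x,\cdot))
\]
is admissible. By \eqref{section} and \eqref{rho}, replacing $x$ with $x+\gamma$ inserts $u_\gamma^*u_\gamma$ between the two factors. Thus $\theta_\sigma$ is a family over $T$. Directly from its definition, (b) and (a), we have
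\begin{gather}
\theta_\sigma(x)^*\theta_\tau(x)=\rho\bigl((\ol\sigma\tau)(x,\cdot)\bigr),\qquad
\textstyle\sum_k\theta_{\sigma_k}\theta_{\sigma_k}^*=1,\label{unitary}\\
w\,\theta_\sigma(x)\,w^{-1}=\theta_{w\sigma}(wx),\label{equivariance}\\
\theta_\sigma(x)\,v_\chi=\omega(x,\chi)v_\chi\,\theta_\sigma(x).\label{intertwine}
\end{gather}
Define a map on the module underlying the product by
\[
(\cE\otimes A)\otimes_{A\otimes B\otimes A}C(T,H)\to C(T,H),\qquad
(\sigma\otimes f)\otimes h\mapsto\theta_\sigma\,\rho(f)\,h.
\]
By \eqref{unitary} it preserves inner products and is onto, so it is a well-defined unitary. By \eqref{equivariance} it is equivariant, and by \eqref{intertwine} it carries the left action of $A$ to $\pi_1$. It carries $R_{\sigma\otimes f}$ to the admissible family $\theta_\sigma\rho(f)$, so $F$ is an $F$-connection. By \S\ref{families}, $Z_1$ represents the product, and
\[
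\cP\otimes_B\cQ_F=[Z_1]=[Z_0]=(\Ind F)\,1_A.
\]

\subsection{The Kasparov product over $C(T)$}
The formula just proved applies to any two real representations of $W$ with an invariant perfect pairing and mutually dual invariant lattices. Apply it to $\ft^*$ and $\ft$, in that order, with the negative of the original pairing and with
\[
\omega'(\eta,x)=\ol{\omega(x,\eta)},\qquad u'_\eta=v_{-\eta},\qquad v'_x=u_{-x},\qquad F'=F.
\]
This is a phase space cycle on the same $H$. Conditions (b) and (c) are unchanged, and (a) becomes $v_\eta u_{-x}v_\eta^*=\ol{\omega(x,\eta)}\,u_{-x}$, which is a rearrangement of the original relation.

The new representation \eqref{rho} sends $\omega'(\chi,\cdot)=\omega(\cdot,-\chi)$ to $v_{-\chi}$ and $\omega'(\cdot,\gamma)=\omega(-\gamma,\cdot)$ to $u_{-\gamma}$, so it is $\rho$ again. The new Poincar\'e module is defined by $\sigma'(\eta+\chi,x+\gamma)=\ol{\omega(x,\chi)}\,\sigma'(\eta,x)$, and
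\[
\sigma'(\eta,x)=\ol{\omega(x,\eta)}\,\sigma(x,\eta)
\]
is an equivariant unitary isomorphism of $\cE$ onto it. Hence the new classes are $\cP$ and $\cQ_F$ with the two tensor factors listed in the opposite order, and \S\ref{first} gives $\cP\otimes_A\cQ_F=(\Ind F)\,1_B$. This proves Theorem \ref{index}.\qed

\medskip
Together with Proposition \ref{oscillator}, this gives:

\begin{corollary}\label{equivariantPD}
The pair $(\cP,\cQ)$ is a $W$-equivariant Poincar\'e duality between $C(T)$ and $C(T^\vee)$.
\end{corollary}

\section{Poincar\'e Duality between the Crossed Products}

\subsection{Descent of Poincar\'e duality}

\begin{proposition}\label{descent}
A $W$-equivariant Poincar\'e duality between $A$ and $B$ determines a Poincar\'e duality between $\wt A$ and $\wt B$. The isomorphisms induced by the two dualities correspond under \eqref{GJ}.
\end{proposition}

\begin{proof}
For $D$ and $E$ with trivial action, \eqref{GJ} and \eqref{PDmap} compose to an isomorphism
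\begin{multline*}
\Theta\colon KK(D\otimes\wt A,E)\cong KK_W(D\otimes A,E)\\
\cong KK_W(D,E\otimes B)\cong KK(D,E\otimes\wt B).
\end{multline*}
By their formulae and the rule $j(z\otimes x)=z\otimes j(x)$, all three steps are natural for $KK$-classes in $D$ and in $E$, and commute with $x\mapsto1_C\otimes x$. That is,
\[
\Theta\bigl((z\otimes1_{\wt A})\,x\,z'\bigr)=z\,\Theta(x)\,(z'\otimes1_{\wt B}),\qquad
\Theta(1_C\otimes x)=1_C\otimes\Theta(x)
\]
for $z\in KK(D',D)$, $z'\in KK(E,E')$ and any $C$ with trivial action. Set
\[
\wt\fb=\Theta(1_{\wt A})\in KK(\C,\wt A\otimes\wt B),\qquad
\wt\fa=\Theta^{-1}(1_{\wt B})\in KK(\wt B\otimes\wt A,\C).
\]
Writing $x=(1_D\otimes1_{\wt A})\,x$ and applying the two rules, we get
\begin{equation}\label{theta}
\Theta(x)=(1_D\otimes\wt\fb)(x\otimes1_{\wt B}).
\end{equation}
For $x=\wt\fa$ this is the equation $\wt\fb\otimes_{\wt A}\wt\fa=1_{\wt B}$. The other equation follows from the injectivity of $\Theta$, since
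\[
\Theta\bigl((\wt\fb\otimes1_{\wt A})(1_{\wt A}\otimes\wt\fa)\bigr)=\wt\fb\,\bigl(1_{\wt A}\otimes\Theta(\wt\fa)\bigr)=\wt\fb=\Theta(1_{\wt A}).
\]
Finally, \eqref{theta} says that the map \eqref{PDmap} of the new duality is $\Theta$, which is the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{PD}}
The first assertion is Corollary \ref{equivariantPD}. The equivariant Morita equivalences in the statement are invertible in $KK_W$, so by \S\ref{duality} they carry $(\cP,\cQ)$ to a duality between $C_0(\ft)\rtimes\Gamma$ and $C_0(\ft^*)\rtimes\Gamma^\vee$, compatibly with the induced maps. Apply Proposition \ref{descent}, using $(C_0(\ft)\rtimes\Gamma)\rtimes W=C_0(\ft)\rtimes(\Gamma\rtimes W)$ and the same identity for $\ft^*$. This gives the descended duality and the commutative square.\qed

\subsection{Proof of Theorem \ref{PD2}}
Apply Proposition \ref{descent} directly to Corollary \ref{equivariantPD}, noting that $C(T)\rtimes W=C^*(\Gamma^\vee\rtimes W)$ and $C(T^\vee)\rtimes W=C^*(\Gamma\rtimes W)$.\qed

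\section{Langlands Duality and $K$-theory}

We close by recalling how the application in \cite{NPW} follows. If $T$ is a maximal torus of a compact connected semisimple Lie group with Weyl group $W$, then $\Gamma\rtimes W$ and $\Gamma^\vee\rtimes W$ are the extended affine Weyl groups of that group and of its Langlands dual.

\begin{corollary}[{\cite[Corollary 1.3]{NPW}}]
For $i=0,1$, the groups $K_i(C^*(\Gamma\rtimes W))$ and $K_i(C^*(\Gamma^\vee\rtimes W))$ are rationally isomorphic.
\end{corollary}

\begin{proof}
The algebra $C^*(\Gamma^\vee\rtimes W)=C(T)\rtimes W$ is of type I, and its $K$-theory $K_W^*(T)$ is finitely generated because $T$ is a finite $W$-CW complex. By the universal coefficient theorem \cite{RS}, its groups $K_i$ and $K^i$ have the same finite rank. Theorem \ref{PD2} identifies the latter with $K_i(C^*(\Gamma\rtimes W))$.
\end{proof}

\end{document}
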